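# One identity behind the Elworthy–Li bracket, divergence and Bismut formulae

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elworthy and Li computed the Lie brackets of a family of Cameron–Martin vector fields built from a stochastic flow. Using Shigekawa's calculus of forms on Wiener space, they deduced divergence formulae on path space and Bismut formulae for differential forms with arbitrary torsion. We derive these results from one pathwise identity, which follows in a few lines from Cartan's formula. Applied to a particular 1-form, the identity is the bracket formula. Its expectation is the Bismut formula. The Leibniz rule extends it to the divergence formula.

## 1. The theorem

### The flow

Let $M$ be a closed Riemannian manifold and $x_0\in M$. Let $B$ be the canonical Brownian motion in $\mathbb R^m$ on $[0,T]$, with filtration $(\mathcal F_t)$ and Cameron–Martin space $H$. Consider
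$$dx_t=X(x_t)\circ dB_t+A(x_t)\,dt$$
with smooth coefficients, where each $X(x):\mathbb R^m\to T_xM$ is onto and induces the metric. Then $Y=X^*$ is an $\mathbb R^m$-valued 1-form with $XY=\mathrm{Id}$. Write $X^j,Y^j$ for the components. The vector-valued 2-form
$$\tau=X\,dY=\sum_j dY^j\otimes X^j$$
is the torsion of the LeJan–Watanabe connection $\breve\nabla U=X\,d(YU)$.

Let $\xi_t$ be the flow, $x_t=\xi_t(x_0)$ and $J_t=T_{x_0}\xi_t$. We also write $J_t$ for its exterior powers. On forms, put $P_t\phi=\mathbb E\,\xi_t^*\phi$. Pull back the coefficients by the flow:
$$X_s=\xi_s^*X,\qquad Y_s=\xi_s^*Y,\qquad \tau_s=\xi_s^*\tau .$$
At $x_0$ these are $J_s^{-1}X(x_s)$, $Y_{x_s}J_s$ and $J_s^{-1}\tau(J_s\cdot,J_s\cdot)$. Since pull-back commutes with $d$,
$$X_sY_s=\mathrm{Id},\qquad X_s\,dY_s=\tau_s. \tag{1}$$

### The vector fields

Fix a deterministic $\rho\in L^2[0,T]$. For $b\in T_{x_0}M$ put
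$$\lambda_t=\int_0^t\rho_s\,ds,\qquad C_t=\int_0^t\rho_s\tau_s\,ds,$$
$$h^b_t=\int_0^t\rho_sY_s(b)\,ds,\qquad \Theta_t(b)=\int_0^t\rho_s\langle Y_s(b),dB_s\rangle .$$
Let $D_s=(D^1_s,\dots,D^m_s)$ be the Malliavin derivative. Put $D_hF=\int_0^T\langle D_sF,\dot h_s\rangle ds$ and $[h,k]=D_hk-D_kh$.

The Itô map $\mathcal I:B\mapsto x$ has derivative $T\mathcal I(h)_t=J_t\int_0^tX_s\dot h_s\,ds$. Define tangent vectors to path space by
$$v^b_t=T\mathcal I(h^b)_t=\lambda_tJ_tb,\qquad w^{a,b}_t=\lambda_tJ_tC_t(a,b).$$

### Conventions

We use the determinant convention for $\wedge$. For a covector $\ell$, a vector-valued 2-form $S$ and $\mathbf b=b_1\wedge\dots\wedge b_{q+1}$, set
$$\iota_\ell\mathbf b=\sum_i(-1)^{i+1}\ell(b_i)\,\mathbf b_{(i)},\qquad \iota_S\mathbf b=\sum_{i<j}(-1)^{i+j+1}S(b_i,b_j)\wedge\mathbf b_{(ij)} .$$
Indices in parentheses mark omitted factors. Thus $\phi\circ\iota_\ell=\ell\wedge\phi$ and $\phi\circ\iota_\tau=\sum_jdY^j\wedge i_{X^j}\phi$, where $i_U$ is contraction with $U$.

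A bar denotes conditional expectation given $\mathcal F^x=\sigma(x_t:t\le T)$, with tangent spaces identified by parallel translation along $x$. A *cylindrical form* is the pull-back of a smooth form on $M^k$ by $x\mapsto(x_{t_1},\dots,x_{t_k})$. An $L^2$ $(q+1)$-vector field $V$ on path space has the $L^2$ $q$-vector field $\operatorname{div}V$ as its *divergence* if
$$\mathbb E\,d\Psi(V)=-\mathbb E\,\Psi(\operatorname{div}V)$$
for every cylindrical $q$-form $\Psi$.

Part (D) below uses two more objects. The first is the covector differential $d\ell_s=\langle\,\cdot\,,X(x_s)dB_s\rangle$. The second is the damped parallel translation of $q$-vectors:
$$\frac{\hat D}{dt}W_t=-\tfrac12\breve{\mathcal R}^qW_t+(d{\wedge^q}\breve\nabla A)W_t,\qquad W_0=\mathrm{Id}.$$
As in [ELL], $\hat D$ refers to the connection adjoint to $\breve\nabla$, $\breve{\mathcal R}^q$ is the Weitzenböck curvature, and $d\wedge^q$ extends an endomorphism as a derivation.

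### Statement

**Theorem** (Elworthy–Li [EL]). *Let $a,b,b_1,\dots,b_{q+1}\in T_{x_0}M$, where $q\ge0$.*

**(A) Brackets.**
$$\frac d{dt}[h^a,h^b]_t=\rho_t\big(\lambda_t\,dY_t(a,b)+Y_tC_t(a,b)\big),\qquad T\mathcal I[h^a,h^b]=w^{a,b}.$$

**(B) Bismut formula.** *For $t>0$ and every bounded Borel $q$-form $\phi$, at $x_0$,*
$$\lambda_t\,dP_t\phi=\mathbb E\big[\Theta_t\wedge\xi_t^*\phi-(\xi_t^*\phi)\circ\iota_{C_t}\big].$$

**(C) Divergence.** *If $\mathbf v=v^{b_1}\wedge\dots\wedge v^{b_{q+1}}$, then $\overline{\mathbf v}$ has a divergence, and*
$$\operatorname{div}\overline{\mathbf v}=\sum_i(-1)^i\,\overline{\Theta_T(b_i)\,\mathbf v_{(i)}}-\sum_{i<j}(-1)^{i+j}\,\overline{w^{b_i,b_j}\wedge\mathbf v_{(ij)}} .$$

**(D) Intrinsic formula.** *For $t$ and $\phi$ as in (B),*
$$\lambda_t\,dP_t\phi(\mathbf b)=\mathbb E\,\phi\Big(W_t\int_0^t\rho_sW_s^{-1}\big(\iota_{d\ell_s}-\iota_\tau\,ds\big)W_s\mathbf b\Big).$$
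*If $\tau$ is invariant under the flow, the torsion term equals $-\lambda_t\mathbb E\,\phi(W_t\iota_\tau\mathbf b)$.*

In [EL], (A) is Proposition 3.1 with Corollary 3.2, and (B) is Proposition 3.4. Part (C) is the result of inserting (A) into Theorems 2.1 and 2.2. Part (D) is Corollaries 3.5 and 3.6.

Two details differ from the printed statements.

* [EL] takes $\rho\in L^1$. Our proof of (A) works unchanged for such $\rho$. The other parts need $\rho\in L^2$ for the Itô integral $\Theta(b)$ to exist, because $|Y_s(b)|$ is continuous and positive when $b\ne0$.
* Corollary 3.6 of [EL] prints $+\iota_\tau$. The sign should be minus, as it is in Proposition 3.4 and Corollary 3.5 there.

## 2. Earlier proofs and what is new

For functions, the formula goes back to Bismut [B84]. For forms and gradient systems, (B) is due to Li [Li]; see also [EL94]. The Levi-Civita case of (D) is in [EL98]. Driver and Thalmaier [DT] gave martingale proofs of intrinsic formulae on general vector bundles. These arguments concern the semigroup and do not give (A) or (C). The later paper [EL08] develops the divergence of two-vector fields and refers to [EL] for more general connections. The only proof of the full theorem that I know is the original one.

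The theorem is not new. The contribution here is its derivation from the single identity
$$\boxed{\ \int_0^T\rho_s\sum_jY_s^j\wedge D_s^j(\xi_t^*\phi)\,ds=\lambda_t\,\xi_t^*d\phi+(\xi_t^*\phi)\circ\iota_{C_t}\ } \tag{$\star$}$$
for smooth forms $\phi$. The two proofs compare as follows.

| Part | Proof in [EL] | Proof here |
|---|---|---|
| (A) | Expand mixed covariant derivatives of the Itô map, then cancel second derivatives of the flow | Put $\phi=Y^j$ in $(\star)$ |
| (B) | Use (A) and Shigekawa's theorem [S] for forms on Wiener space | Take expectations in $(\star)$ |
| (C) | Use (A) and Shigekawa's theorem | Apply the Leibniz rule to $(\star)$ |
| (D) | Derive, filter and solve two covariant stochastic equations | Apply the tower property to (B) |

In particular, (B) and (C) no longer depend on the bracket computation. The proofs of (A)–(C) use no connection, and the only integration by parts on Wiener space is the scalar one.

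## 3. Standard facts used

**(F1) Smooth flows** [K, Ch. 4]. The $\xi_t$ are smooth diffeomorphisms. Each spatial derivative of $\xi_t$ and of $\xi_t^{-1}$ has its supremum over $[0,T]\times M$ in every $L^p$, $p<\infty$. In particular $dP_t\phi=\mathbb E\,\xi_t^*d\phi$ for smooth $\phi$.

**(F2) Scalar Malliavin calculus** [B81], [N, §§1.2–1.3, 2.2–2.3]. The operator $D$ is closed and satisfies the chain rule. For $f\in C^\infty(M)$, the variable $f\circ\xi_t$ is Malliavin smooth at each initial point, and
$$D_s^j(f\circ\xi_t)=\mathbf 1_{s\le t}\,X_s^j(f\circ\xi_t). \tag{2}$$
This is the formula for $T\mathcal I$ recalled in §1. For $F\in\mathbb D^{1,2}$ and adapted square-integrable $u$,
$$\mathbb E\int_0^T\langle D_sF,u_s\rangle\,ds=\mathbb E\Big[F\int_0^T\langle u_s,dB_s\rangle\Big]. \tag{3}$$

**(F3) Heat kernels** [BGV, Ch. 2]. On smooth forms, $P_t$ has generator $\frac12\sum_jL_{X^j}^2+L_A$, where $L$ is the Lie derivative. This operator has the principal symbol of $\frac12\Delta$, so $P_t$ is given by a smooth kernel for $t>0$. We use this only to pass from smooth to Borel forms.

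**(F4) Filtering** ([EY]; in general [ELL, Theorem 3.3.7]). On multivectors of each degree, $\overline{J_t}=W_t$. Also $X(x_s)dB_s=/\!/_s\,d\breve B_s$, where $/\!/$ is $\breve\nabla$-parallel translation and $\breve B$ is an $\mathcal F^x$-measurable Brownian motion in $T_{x_0}M$. The proof in [EL] uses this result too. We do not need it for (A)–(C).

## 4. Proof of the theorem

### The identity $(\star)$

Let $\eta$ be a smooth $q$-form on $M$. Since $X_sY_s=\mathrm{Id}$,
$$\sum_jY_s^j\wedge i_{X_s^j}\eta=q\,\eta,\qquad \sum_jY_s^j\wedge i_{X_s^j}d\eta=(q+1)\,d\eta .$$
Subtract the exterior derivative of the first equation from the second. Cartan's formula $L_U=i_Ud+d\,i_U$ and (1) give
$$\sum_jY_s^j\wedge L_{X_s^j}\eta=d\eta+\eta\circ\iota_{\tau_s}. \tag{4}$$
(This is a case of the classical Frölicher–Nijenhuis formula for Lie derivatives along vector-valued forms; see [KMS, §8].)

Next, (2) extends from functions to forms:
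$$D_s^j(\xi_t^*\phi)=\mathbf 1_{s\le t}\,L_{X_s^j}(\xi_t^*\phi). \tag{5}$$
To see this, let $F=f\circ\xi_t$. By (F1), the spatial difference quotients of $F$ and of $X_s^jF$ converge in every $L^p$, uniformly in $s$. Since $D$ is closed,
$$D_s^j\,dF=\mathbf 1_{s\le t}\,d(X_s^jF)=\mathbf 1_{s\le t}\,L_{X_s^j}dF.$$
So (5) holds for $\phi=f$ and for $\phi=df$. Both sides obey the product rule, and every smooth form is a finite sum of products $f_0\,df_1\wedge\dots\wedge df_q$. This proves (5).

Now put $\eta=\xi_t^*\phi$ in (4), use (5), and integrate against $\rho_s\,ds$ over $[0,t]$. The result is $(\star)$. ∎

### Notation for the left side

For a random form $\eta$ at $x_0$ with components in $\bigcap_p\mathbb D^{1,p}$, write
$$\mathcal D\eta=\int_0^T\rho_s\sum_jY_s^j\wedge D_s^j\eta\,ds .$$
Thus the left side of $(\star)$ is $\mathcal D\xi_t^*\phi$. Like $d$, the operator $\mathcal D$ satisfies the graded Leibniz rule. In degrees 0 and 1 its definition reads
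$$\mathcal DF(b)=D_{h^b}F,\qquad \mathcal D\eta(a,b)=D_{h^a}\eta(b)-D_{h^b}\eta(a). \tag{6}$$
Applying (3) to each component gives
$$\mathbb E\,\mathcal D\eta=\mathbb E[\Theta_T\wedge\eta]. \tag{7}$$

### Proof of (A)

We have $\dot h^b_t=\rho_tY_t(b)$, and the closed operator $D$ commutes with the time integral. By (6), and by $(\star)$ with $\phi=Y^1,\dots,Y^m$,
$$\frac d{dt}[h^a,h^b]_t=\rho_t\,\mathcal DY_t(a,b)=\rho_t\big(\lambda_t\,dY_t+Y_tC_t\big)(a,b).$$
By (1), $X_t$ maps the right side to
$$(\lambda_t\rho_t\tau_t+\rho_tC_t)(a,b)=\frac d{dt}\big(\lambda_tC_t(a,b)\big).$$
Integrate and apply $J_t$ to obtain $T\mathcal I[h^a,h^b]=w^{a,b}$.

By (5), $D_sY_t$ is bounded in $(s,t)$ by a variable in every $L^p$. So these integrals converge, and the proof is valid, for $\rho\in L^1$ as well. ∎

### Proof of (B)

For smooth $\phi$, take expectations in $(\star)$ and use (7). Since $\Theta$ is a martingale and $\xi_t^*\phi$ is $\mathcal F_t$-measurable, we may replace $\Theta_T$ by $\Theta_t$. This is (B).

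For bounded Borel $\phi$, use the fact that finite vector measures on $M$ are determined by their integrals of smooth forms. It shows first that the kernel representation in (F3) still holds, so $P_t\phi$ is smooth. Both sides of (B) are then integrals of $\phi$ against finite vector measures. They agree on smooth forms, and hence on all bounded Borel forms. ∎

### Proof of (C)

For a cylindrical $q$-form $\Psi$, define two random forms at $x_0$:
$$v^*\Psi(b_1,\dots,b_q)=\Psi(v^{b_1},\dots,v^{b_q}),\qquad \kappa\Psi(\mathbf b)=\sum_{i<j}(-1)^{i+j+1}\Psi\big(w^{b_i,b_j}\wedge\mathbf v_{(ij)}\big).$$
We claim that
$$\mathcal D\,v^*\Psi=v^*d\Psi+\kappa\Psi. \tag{8}$$
Each of the three maps $N=\mathcal Dv^*,\ v^*d,\ \kappa$ satisfies
$$N(\Psi\wedge\Psi')=N\Psi\wedge v^*\Psi'+(-1)^{\deg\Psi}\,v^*\Psi\wedge N\Psi'.$$
For $\kappa$ this follows from the expression $\kappa=\sum_{k<l}e^k\wedge e^l\wedge v^*i_{w^{e_k,e_l}}$, where $(e_k)$ is a basis of $T_{x_0}M$ with dual basis $(e^k)$.

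It therefore suffices to check (8) on generators of the algebra of cylindrical forms. These are of two kinds.

* If $\Psi$ is a cylindrical function, then $\kappa\Psi=0$, and (8) is the chain rule $D_{h^b}\Psi(x)=d\Psi(v^b)$.
* If $\Psi$ is a 1-form $\phi$ on $M$ evaluated at time $t$, then $v^*\Psi=\lambda_t\xi_t^*\phi$, and (8) is $(\star)$ multiplied by $\lambda_t$.

This proves (8). Taking expectations and using (7),
$$\mathbb E\,d\Psi(\mathbf v)=\mathbb E\big(\Theta_T\wedge v^*\Psi-\kappa\Psi\big)(\mathbf b).$$
The forms $\Psi$ and $d\Psi$ depend only on the path $x$, so we may condition their arguments on $\mathcal F^x$. This gives the formula in (C). The fields are in $L^2$ by (F1). ∎

When $\Psi$ is a $q$-form $\phi$ evaluated at time $t$, the last display is (B) multiplied by $\lambda_t^q$. This recovers the observation of [EL] that the Bismut formula is a projection of the path-space formula.

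### Proof of (D)

By the definitions of $\Theta$ and $C$, formula (B) says that
$$\lambda_t\,dP_t\phi(\mathbf b)=\mathbb E\,\phi\Big(J_t\int_0^t\rho_sJ_s^{-1}\big(\iota_{d\ell_s}-\iota_\tau\,ds\big)J_s\mathbf b\Big). \tag{9}$$
We show that conditioning on $\mathcal F^x$ replaces each $J$ by $W$.

The flow after time $s$ is independent of $\mathcal F_s$. Applying (F4) to that flow, started at $x_s$, gives
$$\mathbb E[J_tJ_s^{-1}\mid\mathcal F_s\vee\mathcal F^x]=W_tW_s^{-1},\qquad s\le t. \tag{10}$$
Let $K:\wedge^{q+1}T_{x_s}M\to\wedge^qT_{x_s}M$ be linear, square-integrable and $\mathcal F^x$-measurable. By (10), the tower property and (F4),
$$\overline{J_tJ_s^{-1}KJ_s\mathbf b}=W_tW_s^{-1}KW_s\mathbf b. \tag{11}$$

Take a partition $(s_k)$ of $[0,t]$. Apply (11) at $s=s_k$ with
$$K=\iota_{\ell_k}-(\lambda_{s_{k+1}}-\lambda_{s_k})\,\iota_\tau,\qquad \ell_k=\Big\langle\,\cdot\,,/\!/_{s_k}\int_{s_k}^{s_{k+1}}\rho_r\,d\breve B_r\Big\rangle .$$
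Sum over $k$ and let the mesh tend to zero. Apart from the factor $\rho$, the integrands are continuous and adapted, so both sums converge in probability to the corresponding integrals. The sum containing $J$ also converges in $L^1$, by (F1) and the Itô isometry. Hence its conditional expectation converges too, and (9) becomes (D).

If $\tau$ is invariant, then $C_t=\lambda_t\tau$. The torsion term is then $-\lambda_t\mathbb E\,\phi(J_t\iota_\tau\mathbf b)=-\lambda_t\mathbb E\,\phi(W_t\iota_\tau\mathbf b)$. ∎

This completes the proof of the theorem.

## 5. Supplement: the two other results of [EL]

Neither result below was used above. We include them so that all the general results proved in [EL] are covered. Multivectors are viewed as antisymmetric tensors, with $a\wedge b=a\otimes b-b\otimes a$.

### The two-vector fields lie in $\mathcal H^2$ ([EL, Proposition 3.3])

Assume $\tau=0$ and $A=0$. Write $W$ for damped translation of vectors and $W^{(2)}$ for that of 2-vectors. Let $\mathcal R$ be the curvature operator, so that the Weitzenböck curvature on 2-vectors is $\mathrm{Ric}\otimes1+1\otimes\mathrm{Ric}-2\mathcal R$. For a two-vector $U$ on path space, put
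$$\tilde U_{s,t}=(W_s\otimes W_t)^{-1}U_{s,t},\qquad R_s=(W_s\otimes W_s)^{-1}\mathcal R\,(W_s\otimes W_s).$$

The space in question is $\mathcal H^2=\{U+Q(U):U\in\wedge^2\mathcal H^1\}$; see [EL, §3.2] and [EL08]. Here $U\in\wedge^2\mathcal H^1$ means that $\tilde U_{s,t}$ is the integral of an $L^2$ kernel over $[0,s]\times[0,t]$. The definition of $Q$, written as a differential equation, is
$$\widetilde{Q(U)}_{s,t}=p_{s\wedge t},\qquad p'_s=R_s(p_s+\tilde U_{s,s}),\quad p_0=0. \tag{12}$$

**Proposition.** *Let $V\in\wedge^2T_{x_0}M$ and $Z_{s,t}=\lambda_s\lambda_t\,\overline{(J_s\otimes J_t)V}$. Then $Z=U+Q(U)\in\mathcal H^2$, where*
$$\tilde U_{s,t}=\tilde Z_{s,t}-\int_0^{s\wedge t}R_r\tilde Z_{r,r}\,dr .$$
*Moreover,*
$$(\operatorname{div}Z)_t=-W_t\int_0^T(W_s^*d\ell_s\otimes1)\big(\partial_s\tilde Z_{s,t}-\mathbf 1_{s<t}R_s\tilde Z_{s,t}\big).$$

*Proof.* The function $p_s=\int_0^sR_r\tilde Z_{r,r}\,dr$ solves (12), so $Z=U+Q(U)$.

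Put $k_s=(W_s\otimes W_s)^{-1}W_s^{(2)}V$. The equations for $W$ and $W^{(2)}$ give $k'=Rk$. By (10) and (F4), $\tilde Z_{s,t}=\lambda_s\lambda_tk_{s\wedge t}$. Therefore $\tilde U_{0,t}=0$ and
$$\partial_s\tilde U_{s,t}=\rho_s\lambda_tk_{s\wedge t}+\mathbf 1_{s<t}\,\lambda_s(\lambda_t-\lambda_s)k'_s .$$
The right side vanishes at $t=0$ and is absolutely continuous in $t$. Its $t$-derivative lies in $L^2([0,T]^2)$, because $\rho\in L^2$ and $k$ is $C^1$. Thus $U\in\wedge^2\mathcal H^1$.

By (C), $(\operatorname{div}Z)_t=-\lambda_t\overline{J_t\iota_{\Theta_T}V}$. Conditioning the Riemann sums as in the proof of (D) turns this into
$$-W_t\int_0^T(W_s^*d\ell_s\otimes1)\,\rho_s\lambda_tk_{s\wedge t}.$$
Finally, $\rho_s\lambda_tk_{s\wedge t}=\partial_s\tilde Z_{s,t}-\mathbf 1_{s<t}R_s\tilde Z_{s,t}$. ∎

### Transfer of divergences ([EL, Theorem 2.2])

Let $h\in\mathbb D^{1,2}(\wedge^{q+1}H)$. Its divergence on Wiener space is $-\delta h$, where $\delta$ is the adjoint of $D$ acting in the first variable. The assertion is that, for every cylindrical $q$-form $\Psi$,
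$$\mathbb E\,d\Psi\big(\overline{\wedge^{q+1}T\mathcal I(h)}\big)=\mathbb E\,\Psi\big(\overline{\wedge^qT\mathcal I(\delta h)}\big).$$

The following argument is the standard one underlying [S]. By linearity, take $\Psi=F_0\,dF_1\wedge\dots\wedge dF_q$ with cylindrical functions $F_i$. Each $D^2F_i$ is symmetric and $h$ is antisymmetric, so
$$d\Psi\big({\wedge^{q+1}}T\mathcal I(h)\big)=\langle DF_0\otimes\dots\otimes DF_q,h\rangle=\big\langle D(F_0\,DF_1\otimes\dots\otimes DF_q),h\big\rangle .$$
The expectation of the last term is $\mathbb E\langle F_0\,DF_1\otimes\dots\otimes DF_q,\delta h\rangle=\mathbb E\,\Psi(\wedge^qT\mathcal I(\delta h))$. Conditioning on $\mathcal F^x$ gives the assertion. ∎
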